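# Resonance of the mean firing rate in electrically coupled Rulkov networks with arbitrary spatial noise correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean firing rate $\Pi$ of electrically coupled Rulkov maps driven by Gaussian noise of intensity $\sigma$ that is white in time and correlated in space. Simulations of a square lattice have indicated that $\Pi$ is optimized at an intermediate $\sigma$ for each noise correlation tested. We prove this for sufficiently slow recovery. The proof covers every network size, every symmetric coupling of total strength at most $0.01$ per neuron, and every spatial correlation matrix. If $\beta$ is the recovery rate, then $0.19\le\Pi\le0.38$ from $\sigma=1/[40\ln(1/\beta)]$ up to an absolute constant. At $\sigma=25/288$ the rate is at most $0.18$, and for strong noise it tends to $1/2$. The optimum is therefore followed by a minimum.

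**Noise can make a silent network of excitable neurons fire, and more noise can reduce the firing again. For Rulkov lattices this rise and fall has been seen in simulations, where it hardly depends on how much noise the neurons share. Here it is derived from the equations in the limit of slow recovery. The recovery variable fixes the time average of each membrane potential. Weak noise confines the potential to two separated ranges, so a definite share of the time must be spent above the firing threshold. Moderate noise lowers this share, and strong noise raises it again. The estimates do not depend on the correlations between the inputs of different neurons.**

## I. Introduction

Excitable systems often respond best to an intermediate amount of noise [1,2]. Sun, Perc, Lu and Kurths [3] asked how this changes when part of the noise is common to all neurons. They simulated a $128\times128$ lattice of Rulkov maps [4] and found an intermediate optimum of the mean firing rate for each noise correlation that they tried. Pattern formation in such lattices had been simulated in Ref. [5].

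Analytical work on noisy map neurons has used stochastic sensitivity functions [6] and Gaussian closures [7]. For differential equations, Freidlin [8] showed that weak noise in a fast bistable variable can create oscillations and equilibria that the deterministic system lacks. Muratov, Vanden-Eijnden and E [9] developed this mechanism for excitable systems. Medvedev and Zhuravytska [10] applied large deviations to spontaneous spiking in electrically coupled networks, and Luçon and Poquet [11] proved noise-induced oscillations in mean-field models. Recently, Yamakou, Krüger and Schulz-Baldes [12] analyzed a minimum of the firing rate of one bistable neuron, using computed barriers and a two-state approximation. To our knowledge, the observation of Ref. [3] has not been proved in any parameter range.

We prove it for slow recovery and extend it to general networks and correlation matrices. We also bound the height of the weak-noise response and show that a minimum follows. Two ideas are borrowed: the comparison of escape costs [8,13], and the bounding of time averages by pointwise inequalities and moment identities (see, e.g., Ref. [14]). The step that gives uniformity is an exact change of variables, which reduces the rest of the network to a slow input, a bounded input and a small Gaussian correction.

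Section II gives the model and Sec. III the measure of activity. The theorem is stated and proved in Sec. IV, and Sec. V summarizes its scope. Two elementary inequalities are verified in the Appendix.

## II. Equations of the network

For $i=1,\dots,N$, let
$$
\begin{aligned}
u_{n+1}(i)&=\frac{\alpha}{1+u_n(i)^2}+v_n(i)+\sum_{j\ne i} g_{ij}[u_n(j)-u_n(i)]+\eta_n(i),\\
v_{n+1}(i)&=v_n(i)-\beta u_n(i)-\gamma .
\end{aligned}\tag{1}
$$
We take $\alpha=1.99$ and $0<\gamma=\beta\le10^{-3}$. Every neuron starts at the rest state $(-1,-1-\alpha/2)$. The couplings satisfy
$$g_{ij}=g_{ji}\ge0,\qquad \sum_{j\neq i} g_{ij}\le d:=0.01 .$$
This includes the periodic square lattice with coupling $D\le0.0025$. The value $D=0.0025$ is the one used for correlated noise in Ref. [3].

The vectors $\eta_n$ are independent, identically distributed, centered and Gaussian. Each component has variance $s^2=2\sigma$. Their correlation matrix is arbitrary, possibly singular, and fixed as $\sigma$ varies. The mixture $\sqrt R\,e_n+\sqrt{1-R}\,\xi_n(i)$ of global and local white noise in Ref. [3] is the case in which all off-diagonal correlations equal $R$.

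Put $x=u+1$, $w=v+1+\alpha/2$ and $A=\alpha/2=0.995$. Then $x_0=w_0=0$ and
$$
x_{n+1}=w_n+Kx_n+F(x_n)+\eta_n,\qquad w_{n+1}=w_n-\beta x_n,\tag{2}
$$
where
$$F(x)=A\,\frac{1-(x-1)^2}{1+(x-1)^2}$$
acts componentwise and $|F|\le A$. The coupling matrix is $K=d(C-\mathrm{Id})$, with $C$ symmetric and stochastic.

## III. Measure of neuronal activity

Following Ref. [3], the mean firing rate is the fraction of time spent above the threshold $u_{th}=-0.2$. We study its expectation,
$$
\Pi(\sigma)=\frac1{NT}\sum_{i=1}^N\sum_{n=1}^T \mathbb P\{x_n(i)\ge0.8\}.
$$
The observation time is any integer $T\ge10\beta^{-2}$.

## IV. Effects of correlated Gaussian noise

**Theorem.** *Let $\sigma_2=25/288$. There is an absolute constant $\sigma_1\in(0,\sigma_2)$ such that the following holds for all networks, correlation matrices, $\beta$ and $T$ as above.*

*(a) $\Pi$ is continuous on $[0,\infty)$, $\Pi(0)=0$, and $|\Pi(\sigma)-\tfrac12|\le0.81/\sqrt\sigma$.*

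*(b) $\Pi(\sigma_2)\le0.18$.*

*(c) $0.19\le\Pi(\sigma)\le0.38$ whenever $\dfrac1{40\ln(1/\beta)}\le\sigma\le\sigma_1$.*

**Corollary.** *Let $\beta\le\beta_0:=\min\{10^{-3},e^{-1/(40\sigma_1)}\}$. Then the maximum of $\Pi$ over $[0,\sigma_2]$ and its minimum over $[\sigma_1,7]$ are attained only at interior points.*

Indeed, $\Pi(0)=0$, $\Pi(\sigma_1)\ge0.19$, $\Pi(\sigma_2)\le0.18$ and $\Pi(7)>0.19$. The constant $\beta_0$ depends neither on the network nor on the noise correlations.

### A. Strong noise

The matrix
$$J=(\mathrm{Id}-K)^{-1}=\frac1{1+d}\sum_{k\ge0}\Big(\frac{dC}{1+d}\Big)^k$$
is stochastic, with $J_{ii}\ge1/(1+d)$. Define $\omega=Jw$ and $z=x-\omega$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

**Lemma 1.** *Replace $F(x_n)+\eta_n$ in Eq. (2) by any input $f_n$ with $\|f_n(i)\|_p\le B$ for all $n,i$, where $1\le p\le\infty$. Then every component satisfies*
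$$\|z_n\|_p\le1.023B,\quad \|\omega_n\|_p\le1.045B,\quad \|x_n\|_p\le2.07B,\quad \|w_n\|_p\le1.07B .$$

*Proof.* Since $w+Kx=\omega+Kz$,
$$
z_{n+1}=Kz_n+f_n+\beta Jx_n,\qquad \omega_{n+1}=(\mathrm{Id}-\beta J)\omega_n-\beta Jz_n.\tag{3}
$$
The absolute row sums of $K$ are at most $0.02$, and those of $\mathrm{Id}-\beta J$ are at most $1-0.98\beta$. The first two bounds follow by induction, because
$$0.02\cdot1.023+1+2.068\beta<1.023,\qquad 1.023<0.98\cdot1.045 .$$
The other two follow from $x=z+\omega$ and $w=(\mathrm{Id}-K)\omega$. ∎

Apply the lemma separately to the inputs $F(x_n)$ and $\eta_n$. For $n\ge1$, linearity gives
$$
|x_n(i)-G_n(i)|\le2.06,\tag{4}
$$
where $G_n(i)$ is centered Gaussian with standard deviation between $s$ and $2.07s$. The lower bound holds because $G_n(i)$ is $\eta_{n-1}(i)$ plus an independent term. Hence
$$\Big|\mathbb P\{x_n(i)\ge0.8\}-\frac12\Big|\le\frac{2.86}{s\sqrt{2\pi}}<\frac{0.81}{\sqrt\sigma}.$$

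Write $\eta_n$ as $\sqrt\sigma$ times a fixed Gaussian vector. Then $x_n(i)$ is continuous in $\sigma$, vanishes at $\sigma=0$, and has a density for $\sigma>0$. Dominated convergence completes the proof of (a).

### B. Moderate noise

Let $\sigma=\sigma_2$, so that $s=5/12$. In this subsection $\langle\cdot\rangle$ denotes the expectation averaged over all neurons and over $0\le n<T$. Put
$$y_n=x_{n+1}-\eta_n,\qquad V=\langle y_n^2\rangle,\qquad X=\langle x_{n+1}^2\rangle=V+s^2,\qquad \mu=\langle x_{n+1}\rangle=\langle y_n\rangle .$$
Since $x_0=0$, we have $\langle x_n^2\rangle\le X$ and $\langle F(x_n)^2\rangle\le\langle F(x_{n+1})^2\rangle$.

Summing the slow equation and using Lemma 1 gives
$$|\mu|\le\frac{1.07(A+s)}{\beta T}<1.6\cdot10^{-4}.$$
Summing $w_{n+1}^2-w_n^2=-2\beta w_nx_n+\beta^2x_n^2$ over $1\le n\le T$ gives $\langle w_{n+1}x_{n+1}\rangle\le\beta X/2$. Therefore
$$\langle w_ny_n\rangle=\langle(w_{n+1}+\beta x_n)x_{n+1}\rangle\le\tfrac32\beta X .$$
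The Euclidean operator norm of $K$ is at most $2d$, so $\langle y_n\,Kx_n\rangle\le d(V+X)$. From $F(x_n)=y_n-w_n-Kx_n$ we have $F(x_n)^2\ge y_n^2-2y_n(w_n+Kx_n)$, and thus
$$
V\le\langle F(x_{n+1})^2\rangle+0.02V+0.023X.\tag{5}
$$

Let $\Phi$ be the standard normal distribution function and $\Gamma(y)=e^{-1.6(y-1)^2}$. The Appendix proves that
$$
\Big(\frac{1-t}{1+t}\Big)^2\le\frac{t-1}8+\frac98e^{-3.6t}\qquad(t\ge0),\tag{6}
$$
$$
\Phi\big(2.4(y-0.8)\big)+0.446\,\Gamma(y)\le\tfrac12(y+0.55)^2+0.013\qquad(y\in\mathbb R).\tag{7}
$$

Use Eq. (6) with $t=(x_{n+1}-1)^2$ and integrate over $\eta_n$, which is independent of $y_n$. Since $1+7.2s^2=9/4$, this gives
$$\langle F(x_{n+1})^2\rangle\le A^2\Big[\frac{X-2\mu}{8}+\frac34\langle\Gamma(y_n)\rangle\Big].$$
Substitution in Eq. (5) yields $0.8332V\le0.02552+0.7426\langle\Gamma(y_n)\rangle$, so
$$V\le0.0307+0.892\langle\Gamma(y_n)\rangle .$$
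Finally, $\Pi=\langle\Phi(2.4(y_n-0.8))\rangle$. By Eq. (7),
$$\Pi\le\tfrac12V-0.446\langle\Gamma(y_n)\rangle+0.55\mu+0.16425<0.1797 .$$
This proves (b).

### C. Weak noise: reduction to one neuron

Fix a neuron $i$ and omit its index. The lower limit on $\sigma$ in (c) is equivalent to
$$\beta\le e^{-0.05/s^2}.$$
From now on, $O(\cdot)$ and $o(1)$ refer to $s\to0$. They are uniform in such $\beta$, in $T$, in the network, in the correlations and in $i$. The bracket $\langle\cdot\rangle$ now denotes the expectation averaged over time only.

By Eq. (3), $z=z^F+z^\eta+z^\beta$, where the three terms solve $z_{n+1}=Kz_n+\text{input}$ with the inputs $F(x_n)$, $\eta_n$ and $\beta Jx_n$. The fast equation becomes exactly
$$
x_{n+1}=h(x_n)-\ell_n+\zeta_n,\qquad h(x)=F(x)-dx,\tag{8}
$$
with
$$a_n=-(1+d)\omega_n,\qquad \ell_n=a_n-dC(z_n^F+z_n^\beta),\qquad \zeta_n=\eta_n+dCz_n^\eta .$$
Here
$$|dCz_n^F|\le\frac{dA}{1-2d}<0.01016,\qquad \|dCz^\beta_n\|_2=O(\beta),$$
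and
$$
a_{n+1}-a_n=\beta(1+d)Jx_n.\tag{9}
$$

Given a fixed window length $M$, call a time $n\ge M$ *regular* if, for all $|m-n|\le M$,
$$|x_m|\le3,\qquad |a_m-a_n|\le10^{-6},\qquad|\ell_m-a_n|\le0.01017 .$$
By Eq. (4) and Chebyshev's inequality, a time is irregular with probability $O(e^{-0.1/s^2})$. The first and last $M$ times contribute $O(1/T)=O(\beta)$ to the averages below.

**Lemma 2.** *Every block $(\zeta_n,\dots,\zeta_{n+M-1})$ is centered Gaussian. Its covariance, and its conditional covariance given $\eta_0,\dots,\eta_{n-1}$, have all eigenvalues between $(97s/98)^2$ and $(99s/98)^2$.*

*Proof.* We have $\zeta_m=\eta_m+\sum_{j=1}^m dCK^{j-1}\eta_{m-j}$. Consider $\sum_m c_m\zeta_m$ with $\sum c_m^2=1$. The leading term has standard deviation $s$. The term of lag $j$ is a sum over independent times, so its standard deviation is at most $d(2d)^{j-1}s$. These bounds add up to at most $s/98$, and the triangle inequality gives the claim. Conditioning only removes the summands with $m-j<n$. ∎

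### D. Weak noise: balance of transitions

The drift in Eq. (8) is $b(x)-\ell$, where
$$b(x)=h(x)-x=\frac{Ax^2(1-x)}{1+(1-x)^2}-0.015x .$$
Let $I$ be a closed interval, possibly unbounded. An *$I$-path* is a finite sequence in $[-3,3]$ that obeys Eq. (8), with $|\ell_k-a|\le0.0102$ for one fixed $a\in I$. Its *cost* is $\frac12\sum\zeta_k^2$.

**Lemma 3.** *Let $U,W$ be disjoint closed half-lines and let $S\subset W\times I$ be a Borel set. Assume the following.*

1. *In the gap between $U$ and $W$, the drift of $I$-paths points towards $U$ and is bounded away from zero.*
2. *Every $I$-path $x_{-1},x_0,\dots,x_k$ with $x_0\in U$, $x_k\in W$ and $x_1,\dots,x_{k-1}$ in the gap costs at least $c_2$.*
3. *There are $\delta>0$ and a finite sequence $(\varphi_k)$ with $\frac12\sum\varphi_k^2\le c_1$, such that every $I$-path of that length with $(x_0,a)\in S$ and $|\zeta_k-\varphi_k|\le\delta$ visits $U$.*

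*If $c_1\le0.044$ and $(99/97)^2c_1<c_2$, then $\langle\mathbf 1_S(x_n,a_n)\rangle=o(1)$.*

*Proof.* By assumption 1 and the Cauchy–Schwarz inequality, the cost of staying in the gap tends to infinity with the duration. Choose $M$ larger than the length of $\varphi$, and so large that staying for $M-2$ steps costs at least $c_2$.

Set $H_n=1$ if the last visit to $U\cup W$ up to time $n$ was to $U$, and $H_n=0$ otherwise. Put $\psi(a)=[1-10^5\operatorname{dist}(a,I)]_+$. Summation by parts and Eq. (9) give
$$
\langle\psi(a_n)\mathbf 1\{H_n>H_{n-1}\}\rangle\le\langle\psi(a_n)\mathbf 1\{H_n<H_{n-1}\}\rangle+O(\beta).\tag{10}
$$

Suppose $H$ decreases at a regular time $n$ with $\psi(a_n)>0$. The preceding $M$ steps then form an $I$-path. It either contains a crossing as in assumption 2 or stays in the gap for $M-2$ steps, so it costs at least $c_2$. By Lemma 2, this has probability at most
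$$p_2=\exp\{-[(98/99)^2c_2-o(1)]/s^2\}.$$

Next, condition on $\eta_0,\dots,\eta_{n-1}$. The conditional mean of the next block of $\zeta$ has norm at most $\sqrt s$, outside an event of probability $o(1)$. Off that event, integrate the conditional density over the ball of radius $s$ about $\varphi$. By Lemma 2, the block lies within $\delta$ of $\varphi$ with conditional probability at least
$$p_1=\exp\{-[(98/97)^2c_1+o(1)]/s^2\}.$$
If this happens at a regular time with $(x_n,a_n)\in S$, then $H$ increases within $M$ steps, at a time when $\psi\ge0.9$. Each increase is counted at most $M$ times. Equation (10) therefore implies
$$p_1\big[\langle\mathbf 1_S\rangle-o(1)\big]\le O\big(p_2+\beta+e^{-0.1/s^2}\big).$$
The right side is $o(p_1)$, because $(98/97)^2c_1$ is smaller than both $(98/99)^2c_2$ and $0.05$. ∎

### E. Weak noise: costs of transitions

We first record the shape of $b$. Its derivative is
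$$b'(x)=\frac{3.98(1-x)}{[1+(1-x)^2]^2}-1.01 .$$
Thus $b$ is convex for $x\le1-1/\sqrt3$ and concave on $[1-1/\sqrt3,1]$. It decreases to a minimum near $0.015$, increases to a maximum near $0.7$, and then decreases. The following values are rounded to five decimals.

| $x$ | $b(x)$ | $x$ | $b(x)$ | $x$ | $b(x)$ |
|---|---|---|---|---|---|
| −0.48 | 0.11355 | 0.344 | 0.04884 | 0.784 | 0.11445 |
| −0.305 | 0.04926 | 0.48 | 0.08664 | 0.8 | 0.11046 |
| −0.225 | 0.02805 | 0.6 | 0.11452 | 0.9 | 0.06630 |
| 0.34 | 0.04778 | 0.7 | 0.12369 | 0.954 | 0.02726 |

Also $b'>0.17$ on $[0.21,0.6]$ and $b'(0.344)>1/4$. The tangent at $0.7$, whose slope is about $-0.005$, shows that $b<0.126$ on $[-0.11,3]$. The map $h$ increases on $[-3,0.99]$, and $h<0.9851$ on $[-3,3]$. Finally,
$$\frac{1-t^2}{1+t^2}-(1-t)=\frac{t(1-t)^2}{1+t^2}\ge0\qquad(t\ge0)$$
implies $h(x)\ge1.975-x$ on $[1,3]$.

We apply Lemma 3 three times.

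**Case 1.** Take $I=(-\infty,0.0383]$, $U=[0.9,\infty)$, $W=(-\infty,0.344]$ and $S=W\times I$. Here $\ell\le0.0485$.

On $[0.344,0.9]$ we have
$$b(x)-0.0485> m(x):=\min\{(x-0.344)/4,\ 0.065,\ 0.56(0.9-x)\}.$$
On the convex part this follows from the value and slope at $0.344$. On the concave part it suffices to check the corners of $m$, which lie in $[0.6,0.784]$, and the endpoint $0.9$. In particular, assumption 1 holds.

For assumption 2, define
$$\theta(x)=\min\{0.5625(x-0.344),\ 0.13,\ 0.8064(0.9-x)\}_+,\qquad Q(x)=\int_x^\infty\theta(t)\,dt .$$
We claim that a step from $x$ in the gap to $x'$ satisfies
$$
Q(x')-Q(x)\le\zeta^2/2.\tag{11}
$$
This is trivial if $x'\ge x$. Otherwise put $\Delta=x-\max(x',0.344)$ and $m=m(x)$, so that $|\zeta|\ge\Delta+m$. Let $r=-1/4$, $0$ or $0.56$, according to which term attains the minimum in $m(x)$. Then $\theta(x-t)\le(2-r)(m+rt)$ for $0\le t\le\Delta$, and
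$$Q(x')-Q(x)\le(2-r)\Big(m\Delta+\frac{r\Delta^2}2\Big)=\frac{(\Delta+m)^2-[(1-r)\Delta-m]^2}{2}.$$
This proves Eq. (11).

The first step needs separate treatment, because $h$ folds back for $x>1$. If $0.9\le x_0\le1$, then $h(x_0)-\ell_0>0.9$. If $x_0>1$, we use $x_0\le0.9851-\ell_{-1}+\zeta_{-1}$ and $|\ell_0-\ell_{-1}|\le0.0204$ to obtain $h(x_0)-\ell_0\ge0.9695-\zeta_{-1}$. In both cases
$$
x_1\ge0.9+\zeta_0-(\zeta_{-1}-0.065)_+ .\tag{12}
$$
Hence
$$Q(x_1)\le0.4032\,\zeta_0^2+0.13(\zeta_{-1}-0.065)_+\le\tfrac12(\zeta_0^2+\zeta_{-1}^2).$$
Adding Eq. (11) along the path gives assumption 2, with
$$c_2=Q(0.344)=0.13\Big(0.556-\frac{0.065}{0.5625}-\frac{0.065}{0.8064}\Big)>0.0467 .$$

For assumption 3, use the following fifteen points $q_k$ and pushes $\varphi_k$, with final point $q_{15}=0.345$.

| $q_k$ | −.305 | −.28 | −.24 | −.2 | −.15 | −.1 | −.05 | 0 | .05 | .1 | .15 | .2 | .24 | .28 | .31 |
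|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\lfloor10^4b(q_k)\rfloor$ | 492 | 420 | 316 | 225 | 133 | 64 | 19 | 0 | 4 | 34 | 87 | 164 | 240 | 327 | 400 |
| $10^3\varphi_k$ | 25 | 47 | 57 | 76 | 86 | 93 | 97 | 99 | 99 | 96 | 90 | 73 | 65 | 46 | 44 |

They satisfy $h(q_k)-0.0485+\varphi_k>q_{k+1}$ and $\sum\varphi_k^2=0.087837$. Add sufficiently many zeros before and after these pushes, and take $\delta$ small.

Until it visits $U$, the path lies where $h$ increases. The drift is strictly positive on $[-3,-0.305]$, so the initial zeros bring the path to $x\ge q_0$ and keep it there. The pushes then bring it to $x\ge0.345$, and the drift in the gap carries it to $U$. Thus we may take $c_1=0.044$, and $(99/97)^2c_1<0.0459<c_2$.

In the remaining two cases, $U=(-\infty,-0.11]$ and $W=[0.14,\infty)$. In the gap, $b(x)\le x^2/2-0.015x\le0.0077$. Suppose that all $\ell_k\ge0.0077+\nu$ with $\nu>0$. Then assumption 1 holds. Since $h$ increases on $[-3,-0.11]$, a crossing in $k$ steps requires $\sum\zeta_j\ge0.25+k\nu$. Its cost is at least
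$$\frac{(0.25+k\nu)^2}{2k}\ge\frac\nu2 .$$

**Case 2.** Take $I=[0.0383,0.1]$, so that $\ell\ge0.0281$ and $c_2=0.0102$. Define $\xi(a)\in[0.34,0.6]$ by $b(\xi)=a+0.0103$, and let
$$S=\{(x,a):a\in I,\ 0.14\le x\le\xi(a)\}.$$
The drift on $[-0.11,\xi]$ is at most $0.0205$. Six pushes of $-0.042$ therefore bring the path below $\xi-0.125$, unless it has already reached $U$. On $[-0.11,\xi-0.125]$ the drift is at most $0.0205-0.17\cdot0.125<0$, so a fixed number of zeros then suffices. The cost is below $c_1=0.0053$, and Lemma 3 applies.

**Case 3.** Take $I=[0.1,\infty)$ and $S=W\times I$, so that $\ell\ge0.0898$ and $c_2=0.041$. One step with zero push gives $x<0.9$. The drift on $[-0.11,3]$ is at most $0.0362$, so thirteen pushes of $-0.07$ bring the path below $0.48$ or into $U$. On $[-0.11,0.48]$ the drift is strictly negative, and zeros again suffice. The cost is below $c_1=0.032$, and Lemma 3 applies.

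### F. Weak noise: the firing rate

Fix a small $\delta$ and then a large $M$. With time-averaged probability $1-o(1)$, the time $n$ is regular, $|\zeta_m|\le\delta$ for $|m-n|\le M$, and $(x_n,a_n)$ lies in none of the three sets $S$. We follow such a path for $M$ steps, writing $a=a_n$ and using the table of $b$.

- If $a<0.0383$, then $x_n>0.344$. The drift is upward on $[0.344,0.9]$, and Eq. (12) prevents a fall from $x\geq0.9$ to below $0.8$.
- If $a\ge0.0378$, the path stays below $0.99$, where $h$ increases. The drift is downward on $[0.954,3]$.
- If $0.0383\le a\le0.1$ and $x_n>\xi(a)$, the drift is upward on $[\xi(a),0.8]$.
- In every other case with $a\ge0.0383$ we have $x_n<0.14$, and the drift is downward on $[-0.225,0.14]$.
- If $a\le0.103$, the drift is upward on $[-3,-0.48]$.

All these drifts are bounded away from zero. Hence $x=x_{n+M}$ satisfies
$$
\begin{gathered}
x\ge0.8\quad\text{or}\quad x\le-0.225,\\
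a<0.0383\Rightarrow x\ge0.8,\qquad a\ge0.0378\Rightarrow x\le0.954,\\
a>0.1\Rightarrow x\le-0.225,\qquad a\le0.103\Rightarrow x\ge-0.48 .
\end{gathered}\tag{13}
$$
The exceptional events contribute $o(1)$ to averages of $x$, since $x$ is bounded in $L^2$.

The slow equation gives $\langle x\rangle=o(1)$. We also need a version localized in $a$. Let $\chi$ be a fixed Lipschitz function with values in $[0,1]$. Summing the increments of a primitive of $\chi$ along Eq. (9) gives
$$\langle\chi(a_n)Jx_n\rangle=O\big(\beta+1/(\beta T)\big)=o(1).$$
For small $s$, Lemma 1 gives $\|x_n-Jx_n\|_2=\|KJx_n\|_2\le0.042$. Replacing $a_n$ by $a_{n-M}$ changes the averages by $o(1)$. By the Cauchy–Schwarz inequality,
$$
|\langle\chi(a)x\rangle|\le0.042\,\langle\chi(a)\rangle^{1/2}+o(1).\tag{14}
$$

Let $E=\mathbf 1\{x\ge0.8\}$. Choose $\chi=1$ for $a\le0.0378$ and $\chi=0$ for $a\ge0.0383$. Equation (13) implies
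$$x\le1.179E-0.225+\chi(a)(x-0.954).$$
Average this inequality, use Eq. (14), and maximize over $\langle\chi\rangle$. The result is
$$0\le1.179\langle E\rangle-0.225+\frac{0.042^2}{4\cdot0.954}+o(1),$$
so $\langle E\rangle\ge0.1904-o(1)$.

Now choose $\chi=0$ for $a\le0.1$ and $\chi=1$ for $a\ge0.103$. Equation (13) implies
$$x\ge1.28E-0.48+\chi(a)(x+0.48).$$
In the same way,
$$0\ge1.28\langle E\rangle-0.48-\frac{0.042^2}{4\cdot0.48}-o(1),$$
so $\langle E\rangle\le0.376+o(1)$.

The firing rate of neuron $i$ is $\langle E\rangle+O(1/T)$. All errors are uniform, so it lies in $[0.19,0.38]$ once $\sigma$ is below an absolute constant $\sigma_1$. This proves (c), in fact for every individual neuron. ∎

## V. Summary

For sufficiently slow recovery, the mean firing rate of a weakly coupled Rulkov network rises from zero to at least $0.19$, falls to at most $0.18$, and finally approaches $1/2$. In this regime the optimum observed in Ref. [3] is a theorem, valid for every network size, every admissible coupling graph and every spatial correlation of the noise. The bounds also hold uniformly as the observation time grows.

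Parts (a) and (b) include the value $\beta=10^{-3}$ used in Ref. [3]. Part (c) is asymptotic. We have not computed $\sigma_1$ or $\beta_0$, and we do not claim that the corollary reaches $\beta=10^{-3}$. The numerical constants are not expected to be sharp. Temporally colored noise and the population coherence, which Ref. [3] also examined, are not treated here.

## Appendix: Two elementary inequalities

*Proof of Eq. (6).* We have the identity
$$\Big(\frac{1-t}{1+t}\Big)^2-\frac{t-1}8=\frac98\cdot\frac{(1-t)(1-t/3)^2}{(1+t)^2}.$$
For $t\ge1$ the right side is nonpositive. For $0\le t<1$, Taylor's formula bounds the logarithm of the last fraction by
$$-\tfrac{11}3t+\tfrac7{18}t^2-t^3+\tfrac14t^4\le-t\big(\tfrac{11}3-\tfrac7{18}t+\tfrac34t^2\big)\le-3.6t .\qquad∎$$

*Proof of Eq. (7).* Let $G(y)$ be the right side minus the left side. With $r=2.4(y-0.8)$ and $\tau=3.2(y-1)^2$,
$$G''=1+5.76\,r\,\Phi'(r)-1.4272(\tau-1)e^{-\tau/2}.$$
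The following values are accurate to $10^{-4}$.

| $y$ | −0.48 | −0.3 | −0.1 | 0.2 | 0.5 | 0.65 | 0.74 |
|---|---|---|---|---|---|---|---|
| $G(y)$ | 0.0010 | 0.0103 | 0.0345 | 0.0591 | 0.0295 | 0.0070 | 0.0020 |

Moreover, $|G'(-0.48)|<0.003$ and $|G'(0.74)|<0.01$.

For $y\le-0.3$, both nonconstant terms of $G''$ decrease with $y$, so $G''\ge G''(-0.3)>0.39$. Expanding about $-0.48$ gives $G\ge0.0009-0.003^2/0.78>0$.

For $y\ge0.65$, the second term of $G''$ is at least $-0.78$. The third is negative only when $y>1.55$. There it is at least $-0.64$, and the second term is positive. Thus $G''\ge0.22$, and expanding about $0.74$ gives $G\ge0.0019-0.01^2/0.44>0$.

For $-0.3\le y\le0.65$, we have $r<0$ and $\tau\ge0.392$, so $G''\le1.72$. On an interval of length $L$, the function $G$ is therefore at least its smaller endpoint value minus $0.215L^2$. This is positive on each of the four intervals between the tabulated points $-0.3,-0.1,0.2,0.5,0.65$. ∎
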